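\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Mag}{\operatorname{Mag}}
\newcommand{\aut}{\operatorname{Aut}}
\numberwithin{equation}{section}

\begin{document}

\title[Handle pushing and the Magnus filtration]{Handle pushing and the filtration of the Magnus kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an oriented surface of genus $g$ with one boundary component, and let $F=\pi_1(S)$. The lower central series of the commutator subgroup $F'$ determines a filtration $M_k(S)$ of the kernel of the Magnus representation of the Torelli group. McNeill proved that, for $g\ge 3$, each quotient $M_k(S)/M_{k+1}(S)$ contains a lower central series quotient of a free group of rank $g-1$ and maps onto a torsion free abelian group of infinite rank. We give a short proof of both theorems by pushing one handle around the rest of the surface. The proof also gives infinite rank in genus $2$, which answers a question of Church and Farb.
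\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $S=S_g$ be a compact connected oriented surface of genus $g\ge2$ with one boundary component, and let $\Mod(S)$ be its mapping class group relative to the boundary. This group acts on the free group $F=\pi_1(S,*)$, where $*\in\partial S$. We write $[x,y]=xyx^{-1}y^{-1}$, and we denote the lower central series of a group $G$ by $G_1=G$, $G_{k+1}=[G_k,G]$. Thus $F'_k$ means the $k$th term of the lower central series of $F'=[F,F]$.

\begin{definition}[McNeill \cite{Mc}]
The $k$th \emph{higher-order Magnus subgroup} is
\[
M_k=M_k(S)=\ker\big(\Mod(S)\to\aut(F/F'_k)\big).
\]
\end{definition}

The group $M_1$ is the Torelli group, and $M_2$ is the kernel $\Mag(S)$ of its Magnus representation. Suzuki \cite{Su} showed that $\Mag(S)$ is nontrivial, and Church and Farb \cite{CF} showed that its abelianization has infinite rank. For $g\ge3$ they used a homomorphism modeled on Johnson's. For $g=2$ they needed a different argument, and at the end of their Section 3 they asked whether their homomorphism vanishes on $\Mag(S_2)$.

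McNeill \cite{Mc} extended this homomorphism to a family $\tau'_k$, defined on $M_k$ for $k\ge2$, and proved that all the quotients $M_k/M_{k+1}$ have infinite rank when $g\ge3$. The proof embeds a three-holed disk in $S$ in infinitely many ways and expands the resulting values of $\tau'_k$ in basic commutators on an explicit free basis of $F'$. It also develops Johnson homomorphisms for surfaces with several boundary components, and it uses theorems of Stallings, Falk--Randell and Gervais--Habegger. The purpose of this paper is to give a proof that needs none of this.

\subsection{Summary of results}

Let $E$ be a free group of rank $g-1$. McNeill defines a map $\rho\colon E\to\Mod(S)$ by means of pure braids; we recall it in Section~\ref{S:structure}. The first theorem is from \cite{Mc}.

\medskip
\noindent\textbf{Theorem~\ref{T:braids}.}
\emph{For every $k\ge1$, the map $\rho$ induces a monomorphism $E_k/E_{k+1}\to M_k/M_{k+1}$.}
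\medskip

The second contains the main theorem of \cite{Mc}.

\medskip
\noindent\textbf{Theorem~\ref{T:rank}.}
\emph{Let $g\ge2$ and $k\ge2$, and let $x,z\in F$ have linearly independent homology classes. Then the homomorphism
\[
M_k/M_{k+1}\longrightarrow F'_k/F'_{k+1},\qquad f\longmapsto\tau'_k(f)[x,z],
\]
maps onto a torsion free abelian group of infinite rank.}
\medskip

McNeill's statement is the case in which $g\ge3$ and $x,z$ are two particular members $c_6,c_2$ of a free basis of $F$. The case $g=k=2$ shows that the homomorphism of Church and Farb does not vanish on $\Mag(S_2)$.

The idea is to drag one handle around a loop $w$ in the rest of the surface. Modulo the boundary curve of that handle, this just conjugates two generators of $F$ by $w$. If $w$ is a $k$-fold commutator of conjugates of the boundaries of the other handles, then such a push can be found in $M_k$. A projection of its Magnus homomorphism equals $\lambda w$, where $\lambda\in\Z[F/F']$ is nonzero and independent of $w$. Since $F'_k/F'_{k+1}$ is a torsion free module, independent loops give independent mapping classes. The boundaries of the other $g-1$ handles give the first theorem, and infinitely many conjugates of one of them give the second.

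Several ingredients come from earlier work. The use of a planar subsurface with separating boundary curves, and the shape of the formula in Lemma~\ref{L:formula}, are due to Church and Farb \cite{CF} for $k=2$ and to McNeill \cite{Mc} in general. McNeill also uses a special case of Lemma~\ref{L:module}(a). Pushing maps are classical; see \cite[Section 4.2]{FM}. Habiro and Massuyeau \cite{HM1} develop the general theory of filtrations like $M_k$. In \cite{HM2} they prove an analogue of Theorem~\ref{T:rank} for the handlebody group, by embedding the lower central series quotients of a free group of infinite rank. Our proof has the same plan, with handle pushing in place of their diagrammatic calculus.

\subsection{Outline}

Section~\ref{S:prelim} fixes notation and defines $\tau'_k$. Section~\ref{S:algebra} proves two algebraic lemmas, using the three subgroups lemma and Magnus's classical theorem on free groups. Section~\ref{S:main} constructs the pushes, evaluates $\tau'_k$ on them, and proves the two theorems.

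\section{Higher-order Magnus homomorphisms}\label{S:prelim}

Write $S=D\cup T_1\cup\dots\cup T_g$, where $D$ is a disk with $g$ holes and outer boundary $\partial S$, and $T_i$ is a one-holed torus glued to the $i$th hole. Choose arcs $A_i\subset D$ from $*$ to $\partial T_i$ that meet only at $*$. Joining a standard pair of loops in $T_i$ to $*$ along $A_i$ gives elements $a_i,b_i$, and together these form a free basis of $F$. The loop $y_i=[a_i,b_i]$ goes around the $i$th hole, and $y_1,\dots,y_g$ form a free basis of $\pi_1(D,*)$.

Put
\[
H=F/F',\qquad L_k=F'_k/F'_{k+1}.
\]
Conjugation makes $L_k$ a module over $\Z H$, which is a Laurent polynomial ring and hence an integral domain. We write $L_k$ additively, and we use the same letter for an element of $F$ and for its class in $H$ or $L_k$.

\begin{definition}
For $k\ge2$, $f\in M_k$ and $\xi\in F'$, let $\tau'_k(f)(\xi)\in L_k$ be the class of $f(\xi)\xi^{-1}$.
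\end{definition}

We will use the following standard fact twice: an automorphism of a group $G$ that is trivial on $G/G_2$ is trivial on every $G_j/G_{j+1}$. Indeed, this quotient is generated by $j$-fold commutators, whose classes depend only on their entries modulo $G_2$.

In particular, $M_k$ acts trivially on $L_k$ when $k\ge2$. The identity
\[
fh(\xi)\,\xi^{-1}=f\big(h(\xi)\xi^{-1}\big)\cdot f(\xi)\xi^{-1}
\]
then shows that $f\mapsto\tau'_k(f)(\xi)$ is a homomorphism $M_k\to L_k$. It vanishes on $M_{k+1}$ by definition.

\section{Algebraic tools}\label{S:algebra}

\subsection{Actions on a lower central series}

The first lemma is a case of a theorem of Kaloujnine \cite{K}; compare \cite[Section 3]{HM1}. We include the usual proof.

\begin{lemma}\label{L:stable}
Let $R$ be a normal subgroup of $F$. Suppose that a group $W$ acts on $F$, preserves $R$, and acts trivially on $F/R$ and on $R/R_2$. Then $W_k$ acts trivially on $F/R_k$ for all $k\ge1$.
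\end{lemma}

\begin{proof}
Set $R_0=F$ and work in $F\rtimes W$, where each $R_j$ is normal. We show by induction on $k$ that $[W_k,R_j]\subset R_{j+k}$ for all $j\ge0$; the lemma is the case $j=0$. For $k=1$ this follows from the hypothesis and the fact recalled above. If it holds for $k$, then $[[W_k,R_j],W]$ and $[[W,R_j],W_k]$ both lie in $R_{j+k+1}$. By the three subgroups lemma, so does $[[W_k,W],R_j]$.
\end{proof}

\subsection{The modules $L_k$}

We use the following form of Magnus's theorem; see \cite[Chapter 5]{MKS} or \cite[Part I, Chapter IV]{Se}.

\begin{theorem}[Magnus]\label{T:magnus}
Let $G$ be a free group of any rank. There is an injective homomorphism $G_k/G_{k+1}\to(G/G_2)^{\otimes k}$, natural in $G$, which sends each $k$-fold commutator to the corresponding iterated bracket, where $[u,v]=u\otimes v-v\otimes u$.
\end{theorem}

Recall that subgroups of free groups are free, and that tensor powers of an injection between free abelian groups are injective.

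\begin{lemma}\label{L:module}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $L_k$ is a torsion free $\Z H$-module.
\item[(b)] The classes of $y_1,\dots,y_g$ in $L_1$ are linearly independent over $\Z$.
\item[(c)] If a subgroup $Z\subset F'$ is generated by elements that are linearly independent over $\Z$ in $L_1$, then $Z_k/Z_{k+1}\to L_k$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the universal abelian cover of a wedge of circles labeled by the $a_i$ and $b_i$. Then $L_1=H_1(\Gamma)$ is a submodule of the group $C$ of $1$-chains of the graph $\Gamma$. Theorem~\ref{T:magnus} gives embeddings
\[
L_k\hookrightarrow L_1^{\otimes k}\hookrightarrow C^{\otimes k},
\]
equivariant for the diagonal action of $H$. The group $C^{\otimes k}$ has a basis consisting of $k$-tuples of edges, which $H$ permutes freely. Hence it is a free $\Z H$-module, and (a) follows.

The class of $y_i$ is a square in $\Gamma$ with edges labeled $a_i$ and $b_i$. These squares have no edges in common, which proves (b).

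In (c), the map $Z/Z_2\to L_1$ is injective, and therefore so is the composite $Z_k/Z_{k+1}\to(Z/Z_2)^{\otimes k}\to L_1^{\otimes k}$. By naturality this composite factors through $L_k$.
\end{proof}

\section{Main results}\label{S:main}

\subsection{Constructing elements of $M_k$ by pushing a handle}

Consider the subgroups
\[
K=\langle a_1,b_1,\dots,a_{g-1},b_{g-1}\rangle,\qquad E=\langle y_1,\dots,y_{g-1}\rangle\subset K,
\]
and let $Y\subset F'$ be the normal closure of $E$ in $K$. Attach a disk $\Delta$ to $S$ along $\partial T_g$. The resulting space has fundamental group
\[
Q=F/\langle\!\langle y_g\rangle\!\rangle=K*\Z^2,
\]
where $\Z^2$ is generated by $a_g$ and $b_g$. It contains the surface $S^-$ obtained from $S$ by replacing $T_g$ with $\Delta$. We have $\pi_1(S^-,*)=K$ and $\pi_1(D\cup\Delta,*)=E$.

\begin{definition}
For $w\in K$, let $\sigma_w$ be the automorphism of $Q$ that fixes $K$ pointwise and sends each $t\in\Z^2$ to $w^{-1}tw$. A mapping class \emph{realizes} $w$ if it induces $\sigma_w$ on $Q$.
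\end{definition}

Since $\sigma_v\sigma_w=\sigma_{vw}$, products and inverses of mapping classes realize the corresponding products and inverses in $K$. Let $P\subset\Mod(S)$ be the group of classes represented by homeomorphisms that are the identity on every $T_i$.

\begin{lemma}\label{L:push}
Every $w\in K$ is realized by a mapping class, and every $w\in E$ is realized by an element of $P$.
\end{lemma}

\begin{proof}
Drag $\Delta$ around $S^-$ and return it to its original position, so that the endpoint of $A_g$ traces a loop $\ell$ with $A_g\,\ell\,\overline{A_g}\simeq w^{-1}$. Extend this motion to an isotopy $\phi_t$ of $S^-$ that fixes $\partial S^-$ and starts at the identity. Then $\phi_1$ fixes $\Delta$ pointwise, acts trivially on $K$, and satisfies $\phi_1(A_g)\simeq A_g\ell\simeq w^{-1}A_g$ in $S^-$.

Define a homeomorphism of $S$ to be $\phi_1$ outside $T_g$ and the identity on $T_g$. Its action on $Q$ fixes $K$ and sends $A_g\,\alpha\,\overline{A_g}$ to $w^{-1}A_g\,\alpha\,\overline{A_g}\,w$ for every loop $\alpha$ in $T_g$. So it realizes $w$. If $w\in E$, the isotopy can be supported in the interior of $D\cup\Delta$.
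\end{proof}

\begin{proposition}\label{P:deep}
For every $k\ge1$ we have $P_k\subset M_k$, and every $w\in Y_k$ is realized by an element of $M_k$.
\end{proposition}

\begin{proof}
Let $R$ be the normal closure of $y_1,\dots,y_g$ in $F$. Let $W$ be the group of mapping classes that preserve $R$ and act trivially on $F/R$ and $R/R_2$. Since $R\subset F'$, Lemma~\ref{L:stable} gives $W_k\subset M_k$.

If $f\in P$, then $f(A_i)\simeq r_iA_i$ for some $r_i\in\pi_1(D,*)\subset R$. So $f$ conjugates $a_i$, $b_i$ and $y_i$ by $r_i$. It follows that $f$ preserves $R$ and acts trivially on $F/R$. For $x\in F$, it conjugates $xy_ix^{-1}$ by $f(x)r_ix^{-1}\in R$, so it also acts trivially on $R/R_2$. Thus $P\subset W$, and $P_k\subset M_k$.

The elements of $K$ that are realized by members of $W$ form a subgroup $V$, and $V\supset E$ by Lemma~\ref{L:push}. Any $v\in K$ is realized by some mapping class $h$. This class preserves $R$, because $R$ is the preimage of the normal closure of $E$ in $Q$, and $\sigma_v$ fixes $E$. Hence $h$ normalizes $W$, and so $v$ normalizes $V$. Therefore $V\supset Y$. Taking products of $k$-fold commutators and their inverses, we see that every element of $Y_k$ is realized by an element of $W_k\subset M_k$.
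\end{proof}

\subsection{Evaluating the Magnus homomorphisms}

Write $a=a_g$. Let $\pi\colon F\to F$ be the endomorphism that kills $b_g$ and fixes the other basis elements. It factors through $Q$, and it induces endomorphisms of $H$ and $L_k$, which we also call $\pi$. Let $d\colon F\to\Z H$ be the function determined by
\begin{equation}\label{E:fox}
d(xx')=d(x)+\pi(x)\,d(x'),
\end{equation}
together with $d(a)=1$ and $d(c)=0$ for the other basis elements $c$. This is the abelianized Fox derivative $\partial/\partial a$, evaluated at $b_g=1$.

\begin{lemma}\label{L:formula}
Let $k\ge2$, and suppose that $f\in M_k$ realizes $w\in Y_k$. Then for every $\xi\in F'$,
\[
\pi\big(\tau'_k(f)(\xi)\big)=d(\xi)\,(a-1)\,w\quad\text{in }L_k.
\]
\end{lemma}

\begin{proof}
For $x\in F$, let $\delta(x)\in L_k$ be the class of $\pi(f(x)x^{-1})$. Since
\[
f(xx')(xx')^{-1}=f(x)x^{-1}\cdot x\big(f(x')x'^{-1}\big)x^{-1},
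\]
the function $\delta$ obeys the rule \eqref{E:fox}. As $f$ realizes $w$, we have $\delta(a)=w^{-1}\cdot awa^{-1}=(a-1)w$, and $\delta$ vanishes on the other basis elements. Hence $\delta(x)=d(x)(a-1)w$ for all $x\in F$.
\end{proof}

\subsection{The quotients $M_k/M_{k+1}$}\label{S:structure}

We first recall McNeill's map $\rho\colon E\to P$. It sends $y_i$ to the Dehn twist that represents the standard pure braid generator linking strands $i$ and $g$. The twisting curve $\gamma_i\subset D$ encloses the $i$th and $g$th holes and crosses $A_g$ once. When based along $A_g$, it represents $y_i^{\pm1}$ in $D\cup\Delta$. We take $\rho$ to be a homomorphism, and we choose the direction of twisting so that $\rho(y_i)(A_g)\simeq y_i^{-1}A_g$ in $D\cup\Delta$. Other conventions invert the generators of $E$ or reverse words. Both operations preserve the lower central series, so they do not affect the theorem.

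\begin{theorem}\label{T:braids}
For every $k\ge1$, the map $\rho$ induces a monomorphism $E_k/E_{k+1}\to M_k/M_{k+1}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:deep} we have $\rho(E_k)\subset M_k$ for all $k$, so the induced homomorphism is defined.

In $D\cup\Delta$ the curve $\gamma_i$ is parallel to the boundary circle $\partial T_i$, so $\rho(y_i)$ acts trivially on $\pi_1(D\cup\Delta,*)=E$. By induction on word length, $\rho(v)(A_g)\simeq v^{-1}A_g$ in $D\cup\Delta$ for all $v\in E$. Therefore
\[
\pi\big(\rho(v)(a)\,a^{-1}\big)=v^{-1}ava^{-1}.
\]
Suppose that $v\in E_k$ and $\rho(v)\in M_{k+1}$. Then the left side lies in $F'_{k+1}$, so $(a-1)v=0$ in $L_k$. Lemma~\ref{L:module}(a) gives $v=0$ in $L_k$, and parts (b) and (c) give $v\in E_{k+1}$.
\end{proof}

\begin{theorem}\label{T:rank}
Let $g\ge2$ and $k\ge2$, and let $x,z\in F$ have linearly independent homology classes. Then the homomorphism
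\[
M_k/M_{k+1}\longrightarrow F'_k/F'_{k+1},\qquad f\longmapsto\tau'_k(f)[x,z],
\]
maps onto a torsion free abelian group of infinite rank.
\end{theorem}

\begin{proof}
The image is torsion free by Lemma~\ref{L:module}(a), so only its rank is in question.

We first choose the handle to be pushed. The span of $x$ and $z$ is a proper subspace of $H\otimes\Q$, and so is its orthogonal complement for the intersection form. Choose a primitive class in $H$ that lies in neither. Since $\Mod(S)$ acts transitively on primitive classes \cite[Chapter 6]{FM}, we may choose the decomposition of $S$ in Section~\ref{S:prelim} so that this class is $b_g$.

Let $\epsilon\colon F\to\Z$ be the exponent sum of $a$. Up to sign it is the intersection number with $b_g$, so $\epsilon(x)$ and $\epsilon(z)$ are not both zero. By \eqref{E:fox},
\[
d([x,z])=(1-\pi(z))\,d(x)+(\pi(x)-1)\,d(z).
\]
Let $I\subset\Z H$ be the augmentation ideal. Then $d\equiv\epsilon$ modulo $I$, so the class of $d([x,z])$ in $I/I^2\cong H$, written additively, is $\pi\big(\epsilon(z)x-\epsilon(x)z\big)$. This class is nonzero, because the kernel $\Z b_g$ of $\pi$ meets the span of $x$ and $z$ trivially. Hence
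\[
\lambda=d([x,z])\,(a-1)\ne0.
\]

Now let $Z\subset Y$ be generated by the loops $u_n=a_1^{n}y_1a_1^{-n}$, $n\ge0$. Their classes $a_1^n\cdot y_1\in L_1$ are linearly independent by Lemma~\ref{L:module}(a) and (b). So $Z_k/Z_{k+1}$ embeds in $L_k$ by part (c). It has infinite rank: under Theorem~\ref{T:magnus}, the $k$-fold commutator $[\cdots[u_n,u_0],\dots,u_0]$ is the only one of these commutators, for $n\ge1$, that involves $u_n\otimes u_0\otimes\dots\otimes u_0$.

By Proposition~\ref{P:deep}, each $w\in Z_k$ is realized by some $f\in M_k$, and by Lemma~\ref{L:formula},
\[
\pi\big(\tau'_k(f)[x,z]\big)=\lambda w.
\]
Multiplication by $\lambda$ is injective on $L_k$, so the elements $\lambda w$ form a group of infinite rank. Thus the image of $f\mapsto\tau'_k(f)[x,z]$ has infinite rank even after applying $\pi$.
\end{proof}

\end{document}
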